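\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,cite}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal C}
\newcommand{\tr}{\textup{Tr}}
\newcommand{\oD}{\overline{D}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{\textbf{A characterization of the minimal\\ linear codes from partial difference sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a partial difference set in the additive group of $\F_{q^m}$, where $q$ is a power of a prime $p$. We consider the $q$-ary code spanned by the characteristic function of $D$ and the linear forms. Tao, Feng and Li gave sufficient conditions for this code to be minimal when $D$ is $\F_q^*$-invariant. We give a necessary and sufficient condition, and we remove the invariance hypothesis. For invariant $D$ and $m\ge4$, the code is minimal of dimension $m+1$ exactly when the Cayley graph of $D$ is primitive; for $m=3$ the only further exceptions are the maximal arcs. For an arbitrary primitive $D$ with eigenvalues $k>\theta_1>\theta_2$ and $m\ge4$, the code is minimal whenever $(k-\theta_2)/(\theta_1-\theta_2)>q/p$. For $m\ge 6$ we determine all the primitive exceptions: they are certain partial spreads with at most $q/p$ members. None of the three bounds $q/p$, $m\ge4$ and $m\ge6$ can be lowered in general.
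\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $q$ be a power of a prime $p$, and let $\cC$ be a linear code over $\F_q$. A codeword $c$ \textit{covers} a codeword $c'$ if the support of $c$ contains that of $c'$. The code is \textit{minimal} if each codeword covers only its own scalar multiples. Such codes are of interest because the secret sharing schemes based on their duals have explicit access structures \cite{Massey,YD}. The classical test for minimality is the following one, known as the AB condition.

\begin{lemma}\cite{AB}
A linear code over $\F_q$ is minimal if its least and greatest nonzero weights satisfy $\omega_{\min}/\omega_{\max}>(q-1)/q$.
\end{lemma}

Many minimal codes that violate the AB condition have the following form, see \cite{BB,DHZ,HDZ,MQRT,WLC}. Take $m\ge2$ and a nonempty proper subset $D$ of $\F_{q^m}^*$, and put $\oD=\F_{q^m}^*\setminus D$. Let $f_D:\F_{q^m}\to\F_q$ be the characteristic function of $D$, and let $\tr$ be the trace from $\F_{q^m}$ to $\F_q$. Define
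\[
\cC(f_D)=\left\{c(y,z)=\big(yf_D(x)+\tr(zx)\big)_{x\in\F_{q^m}^*}:\ y\in\F_q,\ z\in\F_{q^m}\right\}.
\]
Partial spreads $D$ over prime fields were treated by Ding, Heng and Zhou \cite{DHZ} and by Mesnager, Qi, Ru and Tang \cite{MQRT}. For small sets, Sorci proved the following.

\begin{lemma}\cite[Theorem 3.1]{Sorci}\label{lem_Sorci}
The code $\cC(f_D)$ is minimal if $|D|<(q-1)q^{m-2}$ and $D$ meets every affine hyperplane but lies in none.
\end{lemma}

Tao, Feng and Li took $D$ to be a partial difference set (PDS). Their main theorem is the closest earlier result to ours.

\begin{lemma}\cite[Theorem 15]{TFL}\label{lem_TFL}
Let $D$ be an $\F_q^*$-invariant PDS of size $k$ with restricted eigenvalues $\theta_1>0>\theta_2$, and put $\theta_0=\max\{\theta_1,-\theta_2\}$. Then $\cC(f_D)$ is minimal provided that
\begin{equation}\label{eqn_TFL}
k-\theta_2\ne q^m,\qquad k>\theta_1,\qquad k>-(q-1)\theta_2,
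\end{equation}
and that at least one of the following holds:
\begin{equation}\label{eqn_TFL3}
k<q^m+q\theta_2-(q-1)\theta_1,\qquad k>q\theta_0+\max\{\theta_1,-(q-1)\theta_2\},\qquad q^{m-1}>\theta_1-\theta_2+\theta_0 .
\end{equation}
\end{lemma}

A PDS also defines a two-weight code of length $|D|$. That is a different code, and its minimality is studied in \cite{XCKH}.

Our results are as follows. Theorem \ref{thm_SNC} concerns an arbitrary PDS, with no assumption of invariance or size. Apart from one parameter set in $\F_{16}$, it says that $\cC(f_D)$ is minimal of dimension $m+1$ if and only if $\oD$ spans $\F_{q^m}$ and $D$ meets every affine hyperplane. For invariant $D$, Theorem \ref{thm_inv} shows that \eqref{eqn_TFL} alone is necessary and sufficient, and that for $m\ge4$ it just says that $D$ is primitive. Without invariance, primitivity is no longer enough. Theorem \ref{thm_main} shows that the exceptions are controlled by the number
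\[
u=\frac{k-\theta_2}{\theta_1-\theta_2},
\]
and Corollary \ref{cor_class} lists all of them for $m\ge6$. Table \ref{table_main} collects these statements.

\begin{table}[!htbp]
\centering
\caption{When a primitive PDS $D$ gives a non-minimal code $\cC(f_D)$}\label{table_main}
\begin{tabular}{|c|c|c|}
\hline
$m$ & $D$ is $\F_q^*$-invariant & $D$ is arbitrary\\ \hline
$2$ & always & iff $D$ misses an affine line (for $(q,k)\ne(4,10)$)\\ \hline
$3$ & iff $D$ is a maximal arc & iff $D$ misses an affine plane\\ \hline
$4$ & never & iff $D$ misses an affine hyperplane, which forces $u\le q/p$\\ \hline
$5$ & never & as for $m=4$, and then $D$ is of Latin square type\\ \hline
$\ge6$ & never & as for $m=4$, and then $D$ is a partial spread with $u$ members\\ \hline
\end{tabular}
\end{table}

Section \ref{sec:prelim} fixes notation and derives the restrictions on the parameters of a PDS that we need. Section \ref{sec:main} contains the main theorems and the examples that show their sharpness. Section \ref{sec:sss} treats the associated secret sharing schemes, and Section \ref{sec:concl} states what remains open.

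\section{Preliminaries}
\label{sec:prelim}

We assume throughout that $m\ge2$ and write $v=q^m$. The $\F_q$-span of a set $S$ is denoted by $\langle S\rangle$. A \textit{subgroup} always means an additive subgroup. For a subfield $\F_{q_0}$ of $\F_q$, a set is \textit{$\F_{q_0}^*$-invariant} if it is closed under multiplication by $\F_{q_0}^*$.

\subsection{Some basic facts on finite fields}

Let $\psi$ be the canonical additive character of $\F_q$. Put $\Psi(x)=\psi(\tr(x))$ and $\Psi_z(A)=\sum_{x\in A}\Psi(zx)$. For $z\in\F_{q^m}^*$ and $b\in\F_q$, set
\[
H(z,b)=\{x\in\F_{q^m}:\tr(zx)=b\},\qquad \nu(z,b)=|D\cap H(z,b)|.
\]
Every affine hyperplane has the form $H(z,0)$ or $H(z,1)$. Write $[[\mathcal X]]$ for $1$ if the statement $\mathcal X$ is true and for $0$ otherwise. Orthogonality of characters gives
\begin{equation}\label{eqn_ind}
[[\tr(zx)=b]]=\frac1q\sum_{t\in\F_q}\psi(-tb)\Psi(tzx),
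\end{equation}
and therefore
\begin{equation}\label{eqn_count}
q\,\nu(z,b)=|D|+\sum_{t\in\F_q^*}\psi(-tb)\Psi_{tz}(D).
\end{equation}

\subsection{Strongly regular graphs and partial difference sets}

A nonempty proper subset $D=-D$ of $\F_{q^m}^*$ is a \textit{PDS} with parameters $(v,k,\lambda,\mu)$ if its Cayley graph $\Gamma$ on $(\F_{q^m},+)$ is strongly regular with these parameters. The facts in this paragraph can be found in \cite{BVM,Ma}. The set $D$ is a PDS if and only if $\Psi_z(D)$ takes exactly two values $\theta_1\ge0>\theta_2$ for $z\ne0$. These are the \textit{restricted eigenvalues}, and they satisfy
\begin{equation}\label{eqn_srg}
\lambda=\mu+\theta_1+\theta_2,\qquad k=\mu-\theta_1\theta_2,\qquad \mu v=(k-\theta_1)(k-\theta_2).
\end{equation}
They are integers, except when $v$ is an odd nonsquare, $k=(v-1)/2$ and $\theta_{1,2}=(-1\pm\sqrt v)/2$. The graph $\Gamma$ is disconnected if and only if $k=\theta_1$, that is, $D\cup\{0\}$ is a subgroup. Its complement is disconnected if and only if $k-\theta_2=v$, that is, $\oD\cup\{0\}$ is a subgroup. If both graphs are connected, then $D$ is called \textit{primitive}; in that case $\mu>0$, $\theta_1>0$ and $\theta_2<-1$.

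A PDS with parameters $(n^2,\,r(n-\epsilon),\,\epsilon n+r^2-3\epsilon r,\,r^2-\epsilon r)$ is of \textit{Latin square type} if $\epsilon=1$, and of \textit{negative Latin square type} if $\epsilon=-1$. We call $D$ a \textit{partial spread} with $r$ members if $D\cup\{0\}$ is the union of $r$ subgroups of order $n=\sqrt v$ that meet pairwise in $\{0\}$. The members need not be $\F_q$-subspaces. A partial spread with $r\le n$ members is a PDS of Latin square type with eigenvalues $n-r$ and $-r$.

For a PDS $D$ we use the notation
\[
\sigma=-\theta_2,\quad d=\theta_1-\theta_2,\quad d^*=v/d,\quad u=(k+\sigma)/d,\quad D^+=\{z\ne0:\Psi_z(D)=\theta_1\}.
\]
The next lemma is part of Delsarte's duality \cite{Delsarte}. We include the short proof.

\begin{lemma}\label{lem_par}
Let $D$ be a primitive PDS with integral eigenvalues. Then $D^+$ is $\F_p^*$-invariant, $d$ and $d^*$ are powers of $p$, and $u$ is an integer. Moreover, $2\le u\le d^*-1$, $2\le\sigma\le d-1$, and
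\begin{equation}\label{eqn_key}
\mu=\frac{d\,u(u-1)}{d^*},\qquad \frac{u(d^*+1-u)}{d^*}=\frac{\sigma(d+1-\sigma)}{d}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
For $t\in\F_p^*$, the sum $\Psi_{tz}(D)$ is a Galois conjugate of the integer $\Psi_z(D)$. Hence $D^+$ is $\F_p^*$-invariant. For $x\ne0$, Fourier inversion gives
\[
v\,[[x\in D]]=k+\sigma+d\,\Psi_x(D^+).
\]
So the algebraic integer $\Psi_x(D^+)$ is rational, and thus an integer. Taking $x\in\oD$ shows that $d\mid k+\sigma$, and then taking $x\in D$ shows that $d\mid v$. We have $k-\theta_1=(u-1)d$ and $k-\theta_2=ud$, so the inequalities follow from primitivity. The third relation in \eqref{eqn_srg} gives the formula for $\mu$. The second now reads $ud-\sigma=du(u-1)/d^*+\sigma(d-\sigma)$, which is the remaining identity.
\end{IEEEproof}

\begin{lemma}\label{lem_gap}
Let $D$ be a primitive PDS with integral eigenvalues and $d\ne d^*$. Write $\{d,d^*\}=\{N,wN\}$ with $w>1$. Then
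\[
w\le u,\qquad w<N,\qquad N<u(u+1).
\]
Consequently, every primitive PDS satisfies $d<v^{2/3}$.
\end{lemma}
\begin{IEEEproof}
Put $\phi_M(x)=x(M+1-x)/M=x-x(x-1)/M$. This function is symmetric about $(M+1)/2$ and increases up to that point. By \eqref{eqn_key} we have $\phi_{d^*}(u)=\phi_d(\sigma)$. Replace $u$ by $\min\{u,d^*+1-u\}$ and $\sigma$ by $\min\{\sigma,d+1-\sigma\}$. In some order, this yields integers $\alpha,\beta$ with
\[
2\le\alpha\le\frac{wN+1}2,\qquad 2\le\beta\le\frac{N+1}2,\qquad \phi_{wN}(\alpha)=\phi_N(\beta),\qquad \min\{\alpha,\beta\}\le u.
\]
From $\alpha(wN+1-\alpha)=w\beta(N+1-\beta)$ we get $w\mid\alpha(\alpha-1)$. As $w$ is a prime power, $w\le\alpha$. From $\phi_{wN}(\beta)>\phi_N(\beta)=\phi_{wN}(\alpha)$ we get $\alpha<\beta$. Hence $w\le\alpha\le u$ and $w<\beta\le N$.

Next, $\alpha>\phi_{wN}(\alpha)=\phi_N(\beta)>\beta/2$, so $j=\beta-\alpha$ satisfies $1\le j\le\alpha-1$. Also $\alpha>\phi_N(\beta)$ means that $j<\beta(\beta-1)/N$. Therefore
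\[
N<\frac{\beta(\beta-1)}j=\frac{\alpha(\alpha-1)}j+j+2\alpha-1\le\alpha(\alpha-1)+2\alpha\le u(u+1).
\]

The last claim is clear if $d\le\sqrt v$, and this covers irrational eigenvalues. Otherwise $d=wN<N^2=v^2/d^2$.
\end{IEEEproof}

The final lemma of this section is a version for Cayley graphs of the theorem of Bruck \cite{Bruck} and Metsch \cite{Metsch} on pseudo-net graphs; see \cite{KLMP} for recent work on that theorem. The large clique in Step 1 is found by their claw argument.

\begin{lemma}\label{lem_net}
Let $D$ be a PDS of Latin square type with $v=n^2$ and $k=r(n-1)$. If $n\ge8r^3$, then $D$ is a partial spread with $r$ members.
\end{lemma}
\begin{IEEEproof}
The eigenvalues are $n-r$ and $-r$, and we have $\lambda\ge n-2$ and $\mu=r(r-1)$. We use induction on $r$. If $r=1$, then $k=\theta_1$ and $D\cup\{0\}$ is a subgroup. Let $r\ge2$. We first note the following.
\begin{itemize}
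\item[($*$)] The set $D$ does not have $2r$ subsets of size at least $3n/4-1$ that meet pairwise in at most $\mu$ points.
\end{itemize}
Indeed, the union of such subsets would have size at least $2r(3n/4-1)-2r^4\ge 5rn/4-2r>k$.

\noindent{\bf Step 1:} There is a large clique. Let $\{x_1,\ldots,x_s\}$ be a coclique of maximum size in $D$. Let $A_i$ consist of $x_i$ and its neighbors in $D$. Then $|A_i|\ge n-1$ and $|A_i\cap A_j|\le\mu$ for $i\ne j$, so $s<2r$ by ($*$). The set $A_1\setminus(A_2\cup\cdots\cup A_s)$ is a clique, since two nonadjacent elements of it could replace $x_1$. Its size is at least $n-1-2r^3\ge3n/4-1$. Hence $0$ lies in a maximal clique $C$ with $|C|\ge3n/4$.

\noindent{\bf Step 2:} The clique $C$ is a subgroup. The translates $C-x$ with $x\in C$ are maximal cliques through $0$. Two distinct maximal cliques share at most $\mu$ vertices. So by ($*$) fewer than $2r$ of these translates are distinct, and the subgroup $K=\{g:C+g=C\}$ has order greater than $|C|/(2r)\ge3r^2>\mu$. Each of the translates contains $K$, so they all equal $C$. Thus $C$ is a subgroup. Since $|C|$ and $n$ are powers of $p$, we have $|C|\ge n$.

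\noindent{\bf Step 3:} We remove $C$. The group $C^\perp=\{z:\Psi_z(C)=|C|\}$ has order $\ell=n^2/|C|\le n$, and
\[
n^2-\ell=\ell\,|D\cap C|=\sum_{z\in C^\perp}\Psi_z(D)\le r(n-1)+(\ell-1)(n-r).
\]
This inequality is equivalent to $\ell\ge n$. Hence $|C|=n$, and $\Psi_z(D)=n-r$ for all nonzero $z\in C^\perp$. It follows that $D\setminus C$ has size $(r-1)(n-1)$, and that its nontrivial character values are $n-(r-1)$ and $-(r-1)$. So it is a PDS of Latin square type, and the induction hypothesis applies to it.
\end{IEEEproof}

\section{Minimal linear codes from partial difference sets}
\label{sec:main}

The columns of a generator matrix of $\cC(f_D)$ form the subset $M_D=\{(f_D(x),x):x\in\F_{q^m}^*\}$ of $V=\F_q\times\F_{q^m}$. We use the known fact that $\cC(f_D)$ is minimal of dimension $m+1$ if and only if $\Pi\cap M_D$ spans $\Pi$ for every linear hyperplane $\Pi$ of $V$, see \cite{LWC} or \cite[Theorem 11]{TFL}. The dimension is $m+1$ unless $f_D$ is linear, which happens only if $q=2$ and $\oD\cup\{0\}$ is a hyperplane. In particular, it is $m+1$ for every primitive PDS.

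\subsection{A sufficient and necessary condition for $\cC(f_D)$ to be minimal}

We begin with a criterion for arbitrary sets. It specializes the case analysis of \cite[Section 3]{WLC}, and is a more explicit form of \cite[Theorem 12]{TFL}.

\begin{lemma}\label{lem_geo}
Let $D$ be a nonempty proper subset of $\F_{q^m}^*$. Then $\cC(f_D)$ is minimal of dimension $m+1$ if and only if the following hold.
\begin{enumerate}
\item[(a)] $\langle\oD\rangle=\F_{q^m}$.
\item[(b)] $D$ meets every affine hyperplane.
\item[(c)] There are no $\F_q$-independent $z,a$ with $H(z,0)\setminus H(a,0)\subseteq D$ and $D\cap H(z,1)\subseteq H(a,0)$.
\item[(d)] If $q=2$, there are no $\F_q$-independent $z,a$ with $D\cap H(z,0)=H(z,0)\cap H(a,1)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
There are two kinds of hyperplanes $\Pi$ in $V$.

\noindent{\bf Case 1:} $\Pi=\{(\tr(zx),x):x\in\F_{q^m}\}$. Here $\Pi\cap M_D$ spans $\Pi$ if and only if the set $Z=\{x\ne0:f_D(x)=\tr(zx)\}$ spans $\F_{q^m}$. For $z=0$ this is (a). For $z\ne0$ we have
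\[
Z=\big(D\cap H(z,1)\big)\cup\big(\oD\cap H(z,0)\big).
\]
This set lies in $H(z,0)$ if and only if $D$ misses $H(z,1)$. It lies in $H(a,0)$, with $a\notin\langle z\rangle$, if and only if $z,a$ form a pair excluded by (c).

\noindent{\bf Case 2:} $\Pi=\F_q\times H(z,0)$ with $z\ne0$. The span of $\Pi\cap M_D$ projects onto $H(z,0)$. So it is smaller than $\Pi$ if and only if $f_D$ is linear on $H(z,0)$. The zero form occurs if and only if $D$ misses $H(z,0)$. A nonzero form takes $q$ values, so it occurs only for $q=2$, and this is the situation excluded by (d).
\end{IEEEproof}

Let $D$ be a primitive PDS. In the rest of the paper, $\F_{q_0}$ denotes either $\F_p$ or any subfield of $\F_q$ for which $D$ is $\F_{q_0}^*$-invariant. If the eigenvalues are integers, then the set
\[
S_z=\{t\in\F_q^*:tz\in D^+\}
\]
is a union of $\F_{q_0}^*$-orbits, by Lemma \ref{lem_par} or by the invariance of $D$. For $b\in\F_q^*$, let $i(z,b)$ be the number of these orbits on which $\tr_{\F_q/\F_{q_0}}(tb)\ne0$.

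\begin{lemma}\label{lem_count}
Let $D$ be a primitive PDS with integral eigenvalues, and let $z\in\F_{q^m}^*$ and $b\in\F_q^*$. Then $0\le i(z,b)\le q/q_0$, and
\begin{equation}\label{eqn_nu}
\nu(z,0)=\frac dq\big(u+|S_z|\big)-\sigma,\qquad
\nu(z,b)=\frac dq\big(u+|S_z|-q_0\,i(z,b)\big)\ge\frac dq\Big(u-\frac q{q_0}\Big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
The elements $t\in\F_q$ with $\tr_{\F_q/\F_{q_0}}(tb)\ne0$ form $(q-q/q_0)/(q_0-1)=q/q_0$ orbits. The sum of $\psi(-tb)$ over such an orbit is $-1$, and over any other orbit it is $q_0-1$. Hence
\[
\sum_{t\in S_z}\psi(-tb)=|S_z|-q_0\,i(z,b)\ge-i(z,b)\ge-q/q_0.
\]
It remains to substitute $\Psi_{tz}(D)=-\sigma+d\,[[t\in S_z]]$ and $k=ud-\sigma$ in \eqref{eqn_count}.
\end{IEEEproof}

We can now show that, for a PDS, conditions (c) and (d) follow from (a) and (b).

\begin{thm}\label{thm_SNC}
Let $D$ be any PDS in $\F_{q^m}$ with $(q,m,k)\ne(4,2,10)$. Then $\cC(f_D)$ is minimal of dimension $m+1$ if and only if $\langle\oD\rangle=\F_{q^m}$ and $D$ meets every affine hyperplane. In particular:
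\begin{enumerate}
\item if $D\cup\{0\}$ is a subgroup, this never happens;
\item if $U=\oD\cup\{0\}$ is a subgroup, it happens if and only if $U$ neither contains nor is contained in a hyperplane $H(z,0)$;
\item if $D$ is primitive, it happens if and only if $D$ meets every affine hyperplane.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
We refer to conditions (a)--(d) of Lemma \ref{lem_geo}.

\noindent{\bf Case 1:} $D\cup\{0\}$ is a subgroup. Some $z\ne0$ satisfies $\Psi(zx)=1$ for all $x\in D$. Then $D$ misses $H(z,b)$ whenever $\psi(b)\ne1$, so (b) fails.

\noindent{\bf Case 2:} $U=\oD\cup\{0\}$ is a subgroup. Condition (a) says that $U$ lies in no $H(z,0)$. A subgroup containing $H(z,b)$ contains $H(z,0)$, so (b) says that $U$ contains no $H(z,0)$. Assume (a) and (b). Then $U$ is not an $\F_q$-subspace, so $q\ge4$ and (d) is void. If (c) fails, then $U$ contains $H(z,1)\setminus H(a,0)$. This is more than half of $H(z,1)$, so its differences cover $H(z,0)$, contrary to (b).

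\noindent{\bf Case 3:} $D$ is primitive. Then $\oD$ generates $\F_{q^m}$, so (a) holds. We assume (b) and prove (d) and (c).

If (d) fails, then $\Psi_a(D)+\Psi_{a+z}(D)=2\Psi_a(D\cap H(z,0))=-v/2$. Hence $d>\sigma\ge v/4$, and so $d^*\le2$. This contradicts $2\le u\le d^*-1$.

Suppose that (c) fails for $z,a$. Using \eqref{eqn_ind}, we obtain
\begin{align*}
(q-1)q^{m-2}&=\sum_{x\in D}[[\tr(ax)\ne0]]\,\big([[\tr(zx)=0]]-[[\tr(zx)=1]]\big)\\
&=\frac1{q^2}\sum_{t\in\F_q^*}\big(1-\psi(-t)\big)\sum_{t'\in\F_q^*}\big(\Psi_{tz}(D)-\Psi_{tz+t'a}(D)\big).
\end{align*}
Each inner sum is real and at most $(q-1)d$. The real parts of the factors $1-\psi(-t)$ are nonnegative and add up to $q$. It follows that $d\ge q^{m-1}$. Since $d<q^{2m/3}$ by Lemma \ref{lem_gap}, we must have $m=2$.

Now $v=q^2$ is a square, so the eigenvalues are integers and $q\mid d$. The failure of (c) gives $\nu(z,0)=q-1$ and $\nu(z,1)\le1$, and so $\nu(z,1)=1$ by (b). By \eqref{eqn_nu}, $d/q$ divides $\nu(z,1)$, so $d=d^*=q$. Again by \eqref{eqn_nu},
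\[
q-2=\nu(z,0)-\nu(z,1)=q_0\,i(z,1)-\sigma\le q-\sigma.
\]
Hence $\sigma=2$. Then $k=uq-2$, and \eqref{eqn_key} gives $u=2$ or $u=q-1$. If $u=2$, then $D$ has only $q-1$ points outside $H(z,0)$. These cannot meet the $q$ other lines through the origin, contrary to (b). If $u=q-1>2$, then $\nu(z,0)=q-1$ gives $|S_z|=2$, and so $1=\nu(z,1)\ge u-|S_z|=q-3$. Thus $q=4$ and $k=10$, which we have excluded.
\end{IEEEproof}

\begin{remark}
The excluded case is a true exception. Let $e_1,\ldots,e_4$ be an $\F_2$-basis of $\F_{16}$ with $H(1,1)=\{e_1,e_2,e_3,e_1+e_2+e_3\}$, where $q=4$. Let $\oD=\{e_1,e_2,e_3,e_4,e_1+e_2+e_3+e_4\}$, whose Cayley graph is the Clebsch graph. Then $D$ is a $(16,10,6,6)$ PDS. No four distinct elements of $\oD\cup\{0\}$ sum to zero, so $D$ meets every affine line. But $H(1,0)\setminus\{0\}\subseteq D$ and $\nu(1,1)=1$, so (c) fails.
\end{remark}

\subsection{Minimal linear codes arising from invariant partial difference sets}

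The next lemma disposes of the hyperplanes through the origin. It does not require invariance.

\begin{lemma}\label{lem_origin}
Let $D$ be a primitive PDS. If its eigenvalues are irrational, then $D$ meets every affine hyperplane. If $m\ge4$, then $D$ meets every hyperplane $H(z,0)$.
\end{lemma}
\begin{IEEEproof}
If the eigenvalues are irrational, then $m$ is odd, and \eqref{eqn_count} gives
\[
q\,\nu(z,b)\ge\frac{v-1}2-(q-1)\frac{\sqrt v+1}2=\frac{(\sqrt v+1)(\sqrt v-q)}2>0.
\]
So let the eigenvalues be integers, let $m\ge4$, and suppose that $D$ misses $H(z,0)$. For every $a\in\F_{q^m}$ we then have
\[
\sum_{t\in\F_q}\Psi_{a+tz}(D)=q\,\Psi_a\big(D\cap H(z,0)\big)=0.
\]
Taking $a=0$ gives $k\le(q-1)\sigma$. Hence $ud\le q\sigma<qd$, so $u<q$. Since $k=\mu+\theta_1\sigma$, we also get $\theta_1<q$. Taking $a\notin\langle z\rangle$ gives $d\mid q\theta_1$, because every term is $\theta_1$ or $\theta_1-d$. Thus $d<q^2$.

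As $v\ge q^4$, it follows that $d^*\ge pq^2$. By Lemma \ref{lem_gap} we have $d^*/d\le u<q$, so $d^*/d\le q/p$ and $d\ge p^2q\ge4q$. Moreover, $\mu=du(u-1)/d^*<d/2$. Therefore
\[
\lambda=\mu+2\theta_1-d<2q-d/2\le0,
\]
which is impossible.
\end{IEEEproof}

An $\F_q^*$-invariant set $D\subset\F_{q^3}^*$ may be viewed as a set of points of $\textup{PG}(2,q)$. It is a \textit{maximal arc} if every line meets it in $0$ or $h$ points, for a fixed $h$.

\begin{thm}\label{thm_inv}
For an $\F_q^*$-invariant PDS $D$ in $\F_{q^m}$, the following are equivalent:
\begin{enumerate}
\item $\cC(f_D)$ is a minimal $[q^m-1,m+1]$ code;
\item $k-\theta_2\ne q^m$, $k>\theta_1$ and $k>-(q-1)\theta_2$;
\item $D$ is primitive, and either $m\ge4$, or $m=3$ and $D$ is not a maximal arc.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Since $q-1$ divides $k$, we have $(q,m,k)\ne(4,2,10)$, and Theorem \ref{thm_SNC} applies. The span of $\oD$ is the subgroup that it generates, so $\langle\oD\rangle=\F_{q^m}$ if and only if $k-\theta_2\ne q^m$. By \eqref{eqn_count},
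\[
q\,\nu(z,1)=k-\Psi_z(D),\qquad q\,\nu(z,0)=k+(q-1)\Psi_z(D).
\]
Hence 1) and 2) are equivalent, and they say that $D$ is primitive and meets every $H(z,0)$. For $m\ge4$ the latter property is automatic by Lemma \ref{lem_origin}. For $m=2$ it fails, because $D$ is a proper invariant subset. For $m=3$ the set $D$ has exactly two intersection numbers with the lines of $\textup{PG}(2,q)$, and the property fails if and only if one of them is $0$.
\end{IEEEproof}

\begin{remark}\label{rem_arc}
Thus \eqref{eqn_TFL3} can be deleted from Lemma \ref{lem_TFL}. For odd $q$ the only maximal arcs are the points and the complements of lines \cite{BBM}, and these are imprimitive. So for odd $q$, primitivity is also the only condition when $m=3$. For even $q\ge4$, a hyperoval gives a primitive PDS in $\F_{q^3}$ with $k=(q+2)(q-1)$, $\theta_1=q-2$ and $\theta_2=-q-2$. Its code is not minimal, and it has $u=q/2+1$.
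\end{remark}

\subsection{Minimal linear codes arising from arbitrary partial difference sets}

The following is our main theorem. The choice $q_0=p$ is always allowed, and the choice $q_0=q$ is the invariant case.

\begin{thm}\label{thm_main}
Let $m\ge4$, and let $D$ be a primitive PDS in $\F_{q^m}$. Let $\F_{q_0}$ be $\F_p$, or any subfield of $\F_q$ for which $D$ is $\F_{q_0}^*$-invariant. Suppose that $\cC(f_D)$ is not minimal. Then:
\begin{enumerate}
\item $u=(k-\theta_2)/(\theta_1-\theta_2)$ is an integer with $2\le u\le q/q_0$, and $D$ misses some $H(z,1)$;
\item if $m\ge5$, or if $m=4$ and $q\le q_0^4$, then $D$ is of Latin square type with $k=u(\sqrt{q^m}-1)$;
\item if $m\ge6$, then $D$ is a partial spread with $u$ members.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
By Theorem \ref{thm_SNC}, $D$ misses an affine hyperplane. By Lemma \ref{lem_origin}, the eigenvalues are integers and this hyperplane has the form $H(z,1)$. Now 1) follows from Lemmas \ref{lem_par} and \ref{lem_count}.

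Put $P=q/q_0$, and suppose that $d\ne d^*$. In the notation of Lemma \ref{lem_gap} we have $w\le P$ and $N<P(P+1)\le pP^2$. Since $N$ and $P$ are powers of $p$, we get $N\le P^2$. Hence
\[
q^m=wN^2\le(q/q_0)^5,
\]
which is false under either hypothesis of 2). So $d=d^*=n$, where $n=\sqrt{q^m}\ge q^2\ge4u^2$. By \eqref{eqn_key}, $\mu=u(u-1)$, and $\sigma$ equals $u$ or $n+1-u$. The second value would give $\lambda=\mu+n-2\sigma=u^2+u-2-n<0$. Therefore $\sigma=u$, $k=u(n-1)$ and $\lambda=n+u^2-3u$. This proves 2).

If $m\ge6$, then $n\ge q^3\ge8u^3$, and 3) follows from Lemma \ref{lem_net}.
\end{IEEEproof}

Together with Theorem \ref{thm_SNC}, this gives a complete list for $m\ge6$.

\begin{cor}\label{cor_class}
Let $m\ge6$, and let $D$ be any PDS in $\F_{q^m}$. Then $\cC(f_D)$ is a minimal $[q^m-1,m+1]$ code, except in precisely the following cases:
\begin{enumerate}
\item $D\cup\{0\}$ is a subgroup;
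\item $\oD\cup\{0\}$ is a subgroup that contains, or is contained in, a hyperplane $H(z,0)$;
\item $D$ is a partial spread with members $U_1,\ldots,U_u$, where $2\le u\le q/p$, and some $z\ne0$ satisfies $1\notin\tr(zU_i)$ for all $i$.
\end{enumerate}
\end{cor}

The next corollary contains \cite[Theorem 19]{TFL}. That theorem assumes $q_0=q$ and $(m,q)\ne(4,2)$, and imposes a lower bound on $r$ when $\epsilon=-1$.

\begin{cor}\label{cor_Latin}
Let $m\ge4$ and $n=\sqrt{q^m}$, and let $D$ be a PDS in $\F_{q^m}$ with parameters $(n^2,r(n-\epsilon),\epsilon n+r^2-3\epsilon r,r^2-\epsilon r)$. Then $\cC(f_D)$ is minimal if $\epsilon=1$ and $q/q_0<r<n$, or if $\epsilon=-1$ and $r<n-1$.
\end{cor}
\begin{IEEEproof}
In both cases $D$ is primitive. If $\epsilon=1$, then $u=r$. If $\epsilon=-1$, then $u=r+1$, and $\lambda\ge0$ gives $u^2+u>n\ge q^2$, so that $u>q/2$. Now apply Theorem \ref{thm_main}.
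\end{IEEEproof}

The codes still have few weights when $D$ is not invariant. For $q_0=q$, the weights below are those found in \cite[Theorem 16]{TFL}.

\begin{cor}\label{cor_weight}
Let $D$ be a primitive PDS with integral eigenvalues, and let $y,z\ne0$. The codewords $c(y,0)$ and $c(0,z)$ have weights $k$ and $q^m-q^{m-1}$, and $c(y,z)$ has weight
\[
q^m-q^{m-1}+\theta_2+\frac{dq_0}q\,i(z,-y).
\]
Hence $\cC(f_D)$ has at most $q/q_0+3$ nonzero weights. It violates the AB condition if $k\le(q-1)^2q^{m-2}$.
\end{cor}
\begin{IEEEproof}
The word $c(y,z)$ has $\nu(z,-y)+q^{m-1}-1-\nu(z,0)$ zero coordinates, so its weight follows from \eqref{eqn_nu}. The last claim follows by comparing $c(y,0)$ with $c(0,z)$.
\end{IEEEproof}

\begin{example}\label{ex_cubes}
Let $q=m=4$, and let $D$ be the set of nonzero cubes in $\F_{256}$. This is a PDS with $k=85$, $\theta_1=5$ and $\theta_2=-11$, and $D^+$ consists of two cosets of $D$ in $\F_{256}^*$, see \cite{BWX}. Since $3\nmid85$, each $\F_4^*$-orbit contains one element of each of the three cosets. So $D$ is not $\F_4^*$-invariant, and Lemma \ref{lem_TFL} does not apply. Lemma \ref{lem_Sorci} does not apply either, because $85>48$. As $u=6>2$, the code is minimal by Theorem \ref{thm_main}. For each $z\ne 0$ we have $|S_z|=2$, and $i(z,b)$ takes the values $1,1,2$ as $b$ runs over $\F_4^*$. Thus $\cC(f_D)$ is a minimal $[255,5,85]$ code over $\F_4$ with weight enumerator
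\[
1+3X^{85}+510X^{189}+255X^{192}+255X^{197},
\]
and it violates the AB condition.
\end{example}

\subsection{The sharpness of Theorem \ref{thm_main}}

The hyperovals of Remark \ref{rem_arc} show that part 1) fails for $m=3$. For the other bounds we use a simple observation. Let $G$ be an $\F_{q_0}$-space of size $q^m$, and let $K$ be a coset of a subspace of index $q$, with $0\notin K$. Then some $\F_{q_0}$-linear bijection $G\to\F_{q^m}$ maps $K$ onto $H(1,1)$. It carries a primitive PDS that misses $K$ to one whose code is not minimal.

\begin{example}\label{ex_spread}
The bound $u\le q/q_0$ is attained. Suppose that $q_0<q$ and that $n=\sqrt{q^m}$ is a power of $q_0$. Let $G=\F_n\times\F_n$, and let $\tau$ be the trace from $\F_n$ to $\F_{q_0}$. Take an $\F_{q_0}$-subspace $T$ of $\F_n$ of size $q/q_0$, and put
\[
K=\{(x,y)\in G:\ \tau(y)=1,\ \tau(tx)=0\text{ for all }t\in T\}.
\]
This is a coset of a subspace of index $q$, and it misses $U_t=\{(x,tx):x\in\F_n\}$ for every $t\in T$. So for each $u$ with $2\le u\le q/q_0$, any $u$ of these subspaces give an $\F_{q_0}^*$-invariant primitive partial spread whose code is not minimal.

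If $m\ge4$ is even, we may instead identify $G$ with $\F_{q^m}$ by an $\F_q$-linear map. The same partial spread then gives a minimal code, by Theorem \ref{thm_inv}. So without invariance the parameters of $D$ do not determine whether the code is minimal.
\end{example}

\begin{example}\label{ex_spin}
Part 3) fails for $m=4$ and for $m=5$, in every characteristic. Let $Q$ be a power of $p$. Let $G\cong\F_Q^{16}$ be the space of triples $(a,X,y)$, where $a\in\F_Q$, $X=(x_{ij})$ is an alternating $5\times5$ matrix, and $y\in\F_Q^5$. Write $\textup{Pf}_i(X)$ for the Pfaffian of $X$ with row and column $i$ deleted. Let $D$ be the set of nonzero pure spinors, that is, of nonzero solutions of
\[
Xy=0,\qquad ay_i=(-1)^{i+1}\textup{Pf}_i(X)\quad(1\le i\le5).
\]
The Cayley graph of $D$ is the affine half-spin graph, and $D$ is a primitive PDS of Latin square type with $n=Q^8$ and $r=Q^3+1$, see \cite[Section 3.3]{BVM}. One of the equations is $ay_5=x_{12}x_{34}-x_{13}x_{24}+x_{14}x_{23}$. Hence $D$ misses
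\[
K=\{(a,X,y):\ x_{12}=x_{13}=x_{14}=0,\ \tr_{\F_Q/\F_p}(a)=\tr_{\F_Q/\F_p}(y_5)=1\},
\]
which is a coset of a subgroup of index $q=p^2Q^3$. We have $|G|=q^4$ for $Q=p^2$, and $|G|=q^5$ for $Q=p^{10}$. So we obtain non-minimal codes with $m=4$ and with $m=5$.

However, $D$ is not a partial spread. Let $U\subseteq D\cup\{0\}$ be a subgroup containing $(1,0,0)$. If $(a,X,y)\in U$, then also $(a+1,X,y)\in U$. Hence $y=0$ and all $\textup{Pf}_i(X)$ vanish, so $X$ has rank at most $2$. The nonzero matrices $X$ that occur correspond to lines of $\textup{PG}(4,Q)$. Any two of these lines meet, since otherwise a sum would have rank $4$. So the lines are concurrent or coplanar, and at most $Q^4$ matrices occur. Thus $|U|\le Q^5<n$.
\end{example}

\section{Minimal linear codes and secret sharing schemes}
\label{sec:sss}

Suppose that $\cC(f_D)$ is minimal of dimension $m+1$. Consider Massey's scheme \cite{Massey} based on its dual code. The secret is held at a coordinate $x_1\in\F_{q^m}^*$, and the other coordinates are the participants. By \cite[Proposition 2]{YD}, there are $q^m$ minimal access sets. A participant $x$ is \textit{dictatorial}, that is, lies in all of them, if $(f_D(x),x)$ is a multiple of $(f_D(x_1),x_1)$. Every other participant lies in $q^m-q^{m-1}$ of them.

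It follows that there is no dictatorial participant if $x_1\in D$, and that there are exactly $|\oD\cap\F_q^*x_1|-1$ if $x_1\in\oD$. For an invariant $D$ the latter number is always $q-2$, as in \cite[Section IV]{TFL}. The codes of Theorem \ref{thm_main} allow intermediate values. For instance, in Example \ref{ex_cubes} each $x_1\in\oD$ gives a scheme over $\F_4$ with $254$ participants, exactly one of whom is dictatorial.

\section{Concluding Remarks}
\label{sec:concl}

We have determined when $\cC(f_D)$ is minimal for every $\F_q^*$-invariant PDS, and we have given an exact criterion without invariance. For $m\ge4$ this criterion yields a sharp bound on $u$, and for $m\ge6$ a complete list of the exceptions.

For non-invariant sets with $m\le5$ we have the criterion but no list, and Example \ref{ex_spin} shows that a list would contain more than partial spreads. In particular, we have not proved part 2) of Theorem \ref{thm_main} when $m=4$ and $q>q_0^4$. A counterexample would give a solution of the second identity in \eqref{eqn_key} with $dd^*=q^4$, $d\ne d^*$ and $2\le u\le q/p$. We know of no such solution.

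\end{document}
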